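\documentclass[11pt,a4paper]{amsproc}
\usepackage[a4paper,left=22mm,right=22mm,top=22mm,bottom=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\title[The BMV conjecture and the maximum principle]
{The Bessis--Moussa--Villani conjecture\break and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

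\begin{document}
\begin{abstract}
We give a short proof of the Bessis--Moussa--Villani conjecture in finite
von Neumann algebras, a recent theorem of P\u{a}unescu, R\u{a}dulescu and
Thom. For positive operators $A$ and $B$, the part of the spectrum of
$z^{-k/m}(A+zB)$ above the real axis defines a subharmonic function of
$z$. One application of the maximum principle to this function shows that
the coefficient of $t^{k+1}$ in $\tau((A+tB)^m)$ is nonnegative. The
Laplace representation of the trace exponential then follows from a
product formula.
\end{abstract}
\maketitle

\section{Introduction}

Bessis, Moussa and Villani \cite{BMV} conjectured in 1975 that the
partition function $\operatorname{Tr}(e^{H-tV})$ of two Hermitian
matrices, with $V\geq0$, is the Laplace transform in $t$ of a positive
measure. An equivalent form, found by Lieb and Seiringer \cite{LS}, says
that the polynomials $\operatorname{Tr}((A+tB)^m)$ have no negative
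coefficient when $A,B\geq0$. The conjecture was settled by Stahl
\cite{Stahl}, and P\u{a}unescu, R\u{a}dulescu and Thom \cite{PRT} recently
extended both statements to finite von Neumann algebras. The purpose of
this paper is to derive their theorem from the maximum principle for
subharmonic functions.

Throughout, $\tau$ is a faithful normal tracial state on a von Neumann
algebra $\M$ with unit $\one$. For $A,B\in\M$, we define the word sums
$S_{m,k}(A,B)$ by
\[
 (A+tB)^m=\sum_{k=0}^m t^kS_{m,k}(A,B).
\]

\begin{maintheorem}[{\cite[Theorem A]{PRT}}]\label{thm:main}
If $A,B\in\M$ are positive, then
\[
 \tau(S_{m,k}(A,B))\geq0\qquad(0\leq k\leq m).
\]
If $H\in\M$ is selfadjoint and $V\in\M$ is positive, then exactly one
finite positive Borel measure $\rho$ on $[\min\sigma(V),\max\sigma(V)]$
satisfies
\begin{equation}\label{eq:laplace}
 \tau(e^{H-tV})=\int e^{-ts}\dd\rho(s)\qquad(t\geq0).
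\end{equation}
This measure has mass $\tau(e^H)$, and the function
$F(t)=\tau(e^{H-tV})$ is completely monotone, that is,
$(-1)^jF^{(j)}(t)\geq0$ for all $j\geq0$ and $t\geq0$.
\end{maintheorem}

The earlier proofs all construct a representing measure first. Stahl
wrote down its density and showed it to be nonnegative by deforming a
contour on the Riemann surface of the eigenvalues; Eremenko \cite{Ere}
gave a shorter account of this argument. Hein\"avaara \cite{Hei} obtained
a second proof for matrices from a positive measure on the plane, which he
computed as a distributional Fourier transform. The proof in \cite{PRT}
builds this planar measure for operators. It uses Riesz idempotents, a
Lyapunov identity and the Herglotz theorem to produce a family of scalar
measures, whose matrix version is due to Dinh, Le and Vuong \cite{DLV},
and it identifies their moments through invariance of inertia and a count
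of words. Starting from the same scalar measures, Dinh, Ho and Le
\cite{DHL} proved a sharper lower bound for $\tau(S_{m,k}(A,B))$.

Our proof treats each coefficient directly and needs none of these
constructions. Accordingly, it does not recover the planar measure of
\cite[Theorem B]{PRT} or the bound of \cite{DHL}. We describe the idea for
positive definite matrices. Fix $0<k<m$. For $\im z>0$, let $\zeta_i(z)$
be the eigenvalues of $z^{-k/m}(A+zB)$, and put
\[
 U(z)=\sum_{\im\zeta_i(z)>0}\im\bigl(\zeta_i(z)^m\bigr).
\]
An eigenvalue can cross the real axis only at a positive point, where
$\im\zeta^m$ and $\im\zeta$ change sign together. This makes $U$
subharmonic. Moreover, $U$ tends to zero at the real axis. For small $z$
the sum is empty, and for large $z$ it is the imaginary part of the
Laurent polynomial $z^{-k}\operatorname{Tr}((A+zB)^m)$. If $p$ denotes
the part of this Laurent polynomial with positive exponents, the maximum
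principle gives $U\leq\im p$. Since $U$ vanishes near the origin, we get
$p'(0)\geq0$, and $p'(0)$ is $\operatorname{Tr}S_{m,k+1}(A,B)$.

Sorting eigenvalues by the sign of an imaginary part is Stahl's idea: his
contour is the curve $\im(\lambda+sz)=0$, where $\lambda$ is an eigenvalue
of $H-zV$; see \cite{Ere}. Our curve $\im(z^{-k/m}\lambda)=0$, with
$\lambda$ an eigenvalue of $A+zB$, is its polynomial counterpart. A
half-plane selection also occurs in \cite{DLV,PRT}, for operators whose
spectrum never meets the real axis. The new point here is to let the
spectrum cross the axis and to use only the resulting subharmonicity,
which requires no knowledge of the curve.

For operators, the eigenvalues are replaced by the Brown measure
\cite{Brown}. Section~\ref{sec:brown} contains the properties we need.
They belong to Brown's theory and are not new, but their proofs are short
and we include them. The argument above is carried out in
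Section~\ref{sec:coefficients}. In Section~\ref{sec:proof} we pass to the
exponential. This implication is due to Lieb and Seiringer \cite{LS}; we
prove it by a variant of the Lie product formula, which also gives the
support of $\rho$.

We write $\C_+=\{z:\im z>0\}$ and use the Wirtinger derivatives
$\partial,\bar\partial$, so that $\Delta=4\partial\bar\partial$.
Subharmonic functions are allowed to be identically $-\infty$. We use the
following classical facts \cite[Chapters 2 and 3]{Ran}.
\begin{enumerate}
\item[(P1)] Subharmonicity is a local property, preserved by finite maxima
and decreasing limits. If $v(z,\lambda)$ is Borel, bounded above and
subharmonic in $z$, and $\nu$ is a finite positive measure, then
$\int v(z,\lambda)\dd\nu(\lambda)$ is subharmonic.
\item[(P2)] \emph{Riesz decomposition.} If $u\not\equiv-\infty$ is
subharmonic on a domain, then $\nu=\Delta u/2\pi$ is a positive Radon
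measure. On each relatively compact open disc $D$ in the domain, $u$ is
the sum of $\int_D\log|\,\cdot-\lambda|\dd\nu(\lambda)$ and a harmonic
function.
\item[(P3)] \emph{Maximum principle.} A subharmonic function on $\C_+$
which tends to zero at every point of $\R\cup\{\infty\}$ is nonpositive.
\end{enumerate}

\section{The Brown measure and subharmonic functions}\label{sec:brown}

The logarithm of the Fuglede--Kadison determinant \cite{FK} of $X\in\M$ is
\[
 L(X)=\inf_{\varepsilon>0}\tfrac12\tau\bigl(\log(X^*X+\varepsilon\one)\bigr)
 \in[-\infty,\infty).
\]
The function $L$ is upper semicontinuous and $L(X)\leq\log\|X\|$. For
invertible $X$, we have $L(X)=\frac12\tau(\log(X^*X))$.

\begin{lemma}\label{lem:determinant}
Let $G\subseteq\C$ be open and let $T:G\to\M$ be holomorphic. Then
$L(T(z))$ is subharmonic on $G$. Where $T(z)$ is invertible, it is
harmonic and $2\partial L(T)=\tau(T^{-1}T')$.
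\end{lemma}
\begin{proof}
Put $P=T^*T+\varepsilon\one$. Differentiating the power series of
$\log P$ about a large scalar and using the trace property, we find
\[
 \partial\,\tau(\log P)=\tau(P^{-1}\partial P)=\tau(P^{-1}T^*T').
\]
Since $\bar\partial P=(T')^*T$, a second differentiation gives
\[
 \bar\partial\partial\,\tau(\log P)
 =\tau\bigl(P^{-1}(T')^*(\one-TP^{-1}T^*)T'\bigr).
\]
Here $\one-TP^{-1}T^*=\varepsilon(TT^*+\varepsilon\one)^{-1}$, so the
right side is the trace of a product of two positive operators and is
nonnegative. Thus $L(T)$ is a decreasing limit of subharmonic functions as
$\varepsilon\downarrow0$. Where $T$ is invertible, the first formula holds
with $\varepsilon=0$ and reads $2\partial L(T)=\tau(T^{-1}T')$. This
function is holomorphic, so $L(T)$ is harmonic there.
\end{proof}

The measure in the next lemma is the Brown measure of $X$. For a matrix,
it is the normalized counting measure of the eigenvalues.

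\begin{lemma}\label{lem:brown}
For each $X\in\M$ there is a probability measure $\mu_X$ on $\sigma(X)$
such that, for all $\lambda\in\C$ and all integers $n\geq0$,
\begin{equation}\label{eq:brown}
 \int\log|\lambda-\zeta|\dd\mu_X(\zeta)=L(\lambda\one-X),
 \qquad \int\zeta^n\dd\mu_X(\zeta)=\tau(X^n).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:determinant}, the function $u(\lambda)=L(\lambda\one-X)$
is subharmonic on $\C$ and harmonic off $\sigma(X)$. Hence
$\mu_X=\Delta u/2\pi$ is a finite positive measure on $\sigma(X)$, and
(P2) on large discs gives
\[
 u(\lambda)=\int\log|\lambda-\zeta|\dd\mu_X(\zeta)+h(\lambda)
\]
with $h$ harmonic on $\C$. For $|\lambda|>\|X\|$, we obtain
\[
 2\partial h(\lambda)
 =\tau\bigl((\lambda\one-X)^{-1}\bigr)-\int\frac{\dd\mu_X(\zeta)}{\lambda-\zeta}
 =\sum_{n=0}^\infty\lambda^{-n-1}
       \Bigl(\tau(X^n)-\int\zeta^n\dd\mu_X(\zeta)\Bigr).
\]
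The entire function $\partial h$ therefore tends to zero at infinity, and
so vanishes. This proves the moment identities, including $\mu_X(\C)=1$,
and shows that $h$ is constant. Both $u$ and the logarithmic integral are
$\log|\lambda|+o(1)$ at infinity, so $h=0$.
\end{proof}

\begin{proposition}\label{prop:subharmonic}
Let $\varphi$ be a continuous subharmonic function on an open half-plane
$\Omega$. Let $T:G\to\M$ be holomorphic with
$\sigma(T(z))\subseteq\Omega$ for all $z\in G$. Then
$z\mapsto\int\varphi\dd\mu_{T(z)}$ is subharmonic on $G$.
\end{proposition}
\begin{proof}
Fix $z_0\in G$ and choose concentric open discs
$D_0\Subset D\Subset\Omega$ with $\sigma(T(z_0))\subseteq D_0$. We work on
a neighborhood of $z_0$ on which $T$ is bounded and
$\sigma(T(z))\subseteq D_0$. By (P2), there are a finite positive measure
$\nu$ on $D$ and a holomorphic function $f$ on $D$ such that
\[
 \varphi(\zeta)=\int_D\log|\lambda-\zeta|\dd\nu(\lambda)+\re f(\zeta)
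 \qquad(\zeta\in D).
\]
The logarithm is bounded above, so Fubini's theorem and \eqref{eq:brown}
give
\[
 \int\varphi\dd\mu_{T(z)}
 =\int_D L(\lambda\one-T(z))\dd\nu(\lambda)+\re\int f\dd\mu_{T(z)}.
\]
The first term is subharmonic by Lemma~\ref{lem:determinant} and (P1). The
Taylor polynomials $f_N$ of $f$ converge uniformly on $D_0$. By
\eqref{eq:brown}, $\int f\dd\mu_{T(z)}$ is thus the uniform limit of the
holomorphic functions $\tau(f_N(T(z)))$, and the second term is harmonic.
\end{proof}

\section{The coefficient inequalities}\label{sec:coefficients}

\begin{proposition}\label{prop:coefficients}
Let $A,B\in\M$ be positive and let $m\geq1$. Then
$c_j=\tau(S_{m,j}(A,B))$ is nonnegative for $0\leq j\leq m$.
\end{proposition}
\begin{proof}
The $c_j$ are real, because $\tau((A+tB)^m)$ is real for real $t$. The
numbers $c_0=\tau(A^m)$ and $c_1=m\tau(A^{m-1}B)$ are nonnegative. We fix
$0<k<m$ and show that $c_{k+1}\geq0$. By continuity, we may assume that
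$A$ and $B$ are invertible, so that their spectra lie in a compact
interval $J\subseteq(0,\infty)$.

Put $\theta=k/m$ and, using the principal branch,
\[
 T(z)=z^{-\theta}(A+zB)\qquad(z\in\C_+).
\]
The spectrum of an operator lies in the closure of its numerical range.
Hence
\begin{equation}\label{eq:spectrum}
 \sigma(T(z))\subseteq\{z^{-\theta}a+z^{1-\theta}b:a,b\in J\}.
\end{equation}
Both $z^{-\theta}$ and $z^{1-\theta}$ belong to the open half-plane
\[
 \Omega=\{\zeta\neq0:-\theta\pi<\arg\zeta<(1-\theta)\pi\},
\]
which is a convex cone. Thus $\sigma(T(z))\subseteq\Omega$. On $\Omega$,
define
\[
 \varphi(\zeta)=
 \begin{cases}
  \im(\zeta^m),&\im\zeta>0,\\
  0,&\im\zeta\leq0.
 \end{cases}
\]
This function is harmonic off the real axis. We have
$\Omega\cap\R=(0,\infty)$, and in the sector $|\arg\zeta|<\pi/m$ the
function $\varphi$ equals $\max\{\im(\zeta^m),0\}$. So $\varphi$ is
continuous and subharmonic on $\Omega$. By
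Proposition~\ref{prop:subharmonic},
\[
 U(z)=\int\varphi\dd\mu_{T(z)}
\]
is subharmonic on $\C_+$.

We determine the boundary behavior of $U$. If $z$ tends to a nonzero real
number, then \eqref{eq:spectrum} gives
\begin{equation}\label{eq:real}
 |U(z)|\leq\max_{a,b\in J}\bigl|\im\bigl(z^{-k}(a+zb)^m\bigr)\bigr|
 \longrightarrow0.
\end{equation}
To treat $0$ and $\infty$, write $z=re^{i\alpha}$ with $0<\alpha<\pi$. The
imaginary part of $z^{-\theta}a+z^{1-\theta}b$ has the same sign as
\[
 r-\frac ab\cdot\frac{\sin(\theta\alpha)}{\sin((1-\theta)\alpha)}.
\]
The quotient of sines extends to a strictly positive continuous function
on $[0,\pi]$. Therefore $\sigma(T(z))$ lies below the real axis for all
sufficiently small $|z|$, and above it for all sufficiently large $|z|$.
Together with \eqref{eq:brown}, this yields
\begin{equation}\label{eq:ends}
 U(z)=
 \begin{cases}
  0&\text{for small }|z|,\\[2pt]
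  \im\tau(T(z)^m)=\im\sum_{j=0}^m c_jz^{j-k}&\text{for large }|z|.
 \end{cases}
\end{equation}

Now consider the real polynomial
\[
 p(z)=\sum_{j=k+1}^m c_jz^{j-k}.
\]
By \eqref{eq:real} and \eqref{eq:ends}, the subharmonic function
$U-\im p$ tends to zero at every real point, including the origin. At
infinity it tends to $\im c_k=0$. The maximum principle (P3) gives
$U\leq\im p$ on $\C_+$. For small $y>0$, we conclude that
\[
 0=U(iy)\leq\im p(iy)=c_{k+1}y+O(y^3),
\]
and hence $c_{k+1}\geq0$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

The first assertion is Proposition~\ref{prop:coefficients}, the case $m=0$
being trivial. For the second, write the interval
$[\min\sigma(V),\max\sigma(V)]$ as $I=[v,v+\ell]$. Then $V=v\one+\ell Q$
for some $Q\in\M$ with $0\leq Q\leq\one$. For $m\geq1$, the operators
\[
 A_m=e^{H/(2m)}(\one-Q)e^{H/(2m)},\qquad B_m=e^{H/(2m)}Qe^{H/(2m)}
\]
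are positive. By the first assertion,
\[
 \rho_m=\sum_{k=0}^m\tau(S_{m,k}(A_m,B_m))\,\delta_{v+\ell k/m}
\]
is a positive measure on $I$. Its mass is $\tau((A_m+B_m)^m)=\tau(e^H)$.
For fixed $t\geq0$, we have
\[
 A_m+e^{-t\ell/m}B_m=\one+\frac1m(H-t\ell Q)+O(m^{-2})
\]
in norm. The $m$th power of this operator therefore converges to
$e^{H-t\ell Q}$, and
\[
 \int e^{-ts}\dd\rho_m(s)
 =e^{-tv}\,\tau\bigl((A_m+e^{-t\ell/m}B_m)^m\bigr)
 \longrightarrow\tau(e^{H-tV}).
\]
Since $I$ is compact, a subsequence of $(\rho_m)$ converges weakly to a
positive measure $\rho$ on $I$. It has mass $\tau(e^H)$ and satisfies
\eqref{eq:laplace}. The functions $s\mapsto e^{-ts}$, $t\geq0$, span a
dense subalgebra of $C(I)$ by the Stone--Weierstrass theorem, so $\rho$ is
unique. Finally, differentiation under the integral gives
\[
 (-1)^jF^{(j)}(t)=\int_I s^je^{-ts}\dd\rho(s)\geq0,
\]
because $I\subseteq[0,\infty)$. This completes the proof. \qed

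\end{document}
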